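\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Det}{\mathbf{Det}}
\newcommand{\LL}{\mathbf{L}}

\title{\bf Infinite Games Specified by Automata\\ with an Arbitrary Non-Regular Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove a dichotomy for Gale-Stewart games whose winning sets are accepted by non-deterministic B\"uchi automata which may ask whether a word belongs to a fixed language $K$. If $K$ is regular, the B\"uchi-Landweber Theorem applies. If $K$ is any other language, the following statements hold.
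\begin{enumerate}
\item These games are, up to equivalence, exactly the $\Sigma^1_1(K)$ games. Their determinacy is equivalent to the existence of $K^\sharp$, and so is not provable in ZFC. One fixed automaton witnesses this for all non-regular binary languages $K$.
\item Automata which ask a single question during the whole run already specify, up to equivalence, all games whose winning sets are Boolean combinations of $\Pi^0_2(K)$ sets. The winner is undecidable, and there may be no hyperarithmetical winning strategy.
\item If $K$ is recursive, the set of automata for which Player 1 has a winning strategy is $\Pi^1_2$-complete if $0^\sharp$ exists, and $\Sigma^1_3$-complete if $\mathbf V=\LL$.
\end{enumerate}
We also answer two questions of Finkel on games specified by \emph{deterministic} 2-tape B\"uchi automata. It is $\Sigma^1_1$-complete to determine whether Player 1 wins such a game, and she may win without having a hyperarithmetical winning strategy.
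\end{abstract}

\section{Introduction}

The specification of a reactive program can be viewed as an infinite game between the program and its environment. In the Gale-Stewart game $G(A)$, where $A\subseteq X^\om$, two players take turns choosing the letters of an infinite word, and Player 1 wins if this word lies in $A$. When $A$ is described by a machine, one asks whether the game is determined, whether the winner can be computed, and how complex the winning strategies are \cite{Tho95}. For B\"uchi automata the theorem of B\"uchi and Landweber \cite{BL69} gives the best possible answers: the game is determined, the winner is computable, and a finite-state strategy suffices. Decidability was later extended to deterministic pushdown automata \cite{Wal01} and to their higher-order versions \cite{Cac03}.

Finkel discovered that non-deterministic machines behave very differently. For $1$-counter automata \cite{Fin13} and for $2$-tape automata \cite{Fin16}, the mere determinacy of the games is equivalent to the existence of $0^\sharp$, a large cardinal hypothesis. Each of these proofs rests on a coding designed for one model of machine, and uses the ability of that model to compare the lengths of two blocks of the input. One may therefore hope that some weaker kind of memory extends non-deterministic B\"uchi automata properly while keeping their games well behaved.

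In this paper we show that no memory with yes/no tests and a reset has this property. We give the automaton an \emph{oracle}, which is an arbitrary language $K$ of finite words. The automaton may append letters to an auxiliary tape, which it cannot read, and may ask whether the content of the tape belongs to $K$. The question erases the tape. Any memory with finitely many total operations, finitely many yes/no tests and a reset can serve as such a tape: take for $K$ the set of sequences of operations after which a given test succeeds. These sets are all regular only if the memory is equivalent to a finite one.

A regular oracle adds nothing to B\"uchi automata. We prove the following results for \emph{every} non-regular oracle $K$.
\begin{enumerate}
\item Every game with a $\Sigma^1_1(K)$ winning set is equivalent to a game specified by an automaton with oracle $K$ (Theorem \ref{main}). Hence the determinacy of these games is equivalent to the existence of $K^\sharp$. If $0^\sharp$ does not exist, a binary language is regular if and only if one fixed automaton, with this language as its oracle, specifies a determined game (Corollary \ref{sharp}).
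\item One question is enough to make the winner highly undecidable and the winning strategies non-hyperarithmetical (Theorem \ref{onequery}).
\item For recursive $K$, the exact degree of undecidability of the winner depends on the axioms of set theory (Theorem \ref{degree}).
\end{enumerate}
As a consequence, the determinacy of the $\om$-Kleene closure of any abstract family of languages which contains a non-regular language together with its complement implies that $0^\sharp$ exists (Corollary \ref{afl}). Finkel's theorem on context-free games is the case of the context-free languages.

The closest earlier result is due to Zetzsche, Kuske and Lohrey \cite{ZKL17}: a full trio which is closed under Boolean operations and contains a non-regular language contains all arithmetical languages. Boja\'nczyk, Kelmendi, Stefa\'nski and Zetzsche \cite{BKSZ20} proved an analogue for monadic second-order logic on $\om$-words. We borrow from \cite{ZKL17} the idea of drawing unbounded memory from the Myhill-Nerode equivalence. In those theorems, repeated complementation and projection make the class of languages itself very large. Our classes have no such closure, and can be small: for $K=\{a^nb^n\mid n\geq 0\}$ all our $\om$-languages are context-free, so their emptiness is decidable. The complexity has to come from the game. In another direction, Sa\u{g}lam and Zetzsche \cite{SZ26} classify games over a large family of memories. There the memory operations are attached to the moves of the players, and several infinite memories give decidable games.

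Our proof has two parts. First we represent an integer $n$ by a word whose Myhill-Nerode class is at distance $n$ from the class of the empty word. Two such distances can be compared by a race between the players, which ends with a single question to the oracle. The usual method of claims and challenges then forces the players to follow any computation. Secondly we show that one fixed automaton can search for a descending sequence in a linear order, whatever the non-regular oracle is. The observation that one-sided comparisons suffice for such a search comes from Skrzypczak's work on blind counters \cite{Skr18,FS21}.

We then turn to the two questions which close \cite{Fin16}. They ask whether, for \emph{deterministic} $2$-tape B\"uchi automata, the winner is decidable and a winning strategy can be computed by a transducer. Both answers are negative (Corollary \ref{detcor}). This contrasts with the theorem of Filiot and Winter \cite{FW21} that synthesis from deterministic rational relations is decidable when each player controls one tape and the output may be delayed.

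Section 2 reviews the notions we need. Section 3 treats oracle automata, and Section 4 treats deterministic $2$-tape automata. Section 5 contains some concluding remarks.

\section{Review of some known notions}

Our references are \cite{PP04} for $\om$-languages, \cite{Rog67} for computability, and \cite{Jec02,Mos09} for set theory. We work in ZFC, which we assume to be consistent. Alphabets are finite. The empty word is $\lambda$, the $n$-th letter of a word $x$ is $x(n)$, and its prefix of length $n$ is $x[n]$.

\begin{definition}
Let $A\subseteq X^\om$. In the game $G(A)$ the letters of a word $x\in X^\om$ are chosen in order, with perfect information. Player 1 (she) chooses those at odd positions and Player 2 (he) those at even positions. Player 1 wins if $x\in A$, and Player 2 wins otherwise. The game is \emph{determined} if one of the players has a winning strategy (w.s.). We write $\Det(\mathcal C)$ if $G(A)$ is determined for all $A\in\mathcal C$.

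Two games are \emph{equivalent} if, for $i=1,2$, Player $i$ has a w.s.\ in one of them iff Player $i$ has a w.s.\ in the other. For a real $w$, they are \emph{$w$-equivalent} if every w.s.\ $\sigma$ in either game yields a w.s.\ for the same player in the other game which is recursive in $\sigma\oplus w$. When $w$ is recursive we say \emph{recursively equivalent}.
\end{definition}

Let $K\subseteq\Gamma^\star$. We write $K(u)=1$ if $u\in K$ and $K(u)=0$ otherwise. We regard $K$ as a real, and denote its Turing jump by $K'$. The Myhill-Nerode equivalence of $K$, and the associated \emph{norm}, are defined by
\[
u\sim v \iff \forall w\in\Gamma^\star\ \ K(uw)=K(vw),
\qquad\qquad \|u\|=\min\{|v| \mid v\sim u\}.
\]
The language $K$ is regular iff $\sim$ has finitely many classes. The relation $\sim$ and the norm are recursive in $K'$.

\begin{lemma}\label{norm}
If $K$ is not regular, then every natural number is the norm of some word.
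\end{lemma}

\begin{proof}
There are infinitely many classes and finitely many words of each length, so the norm is unbounded. Moreover $\|\lambda\|=0$, and $\|ua\|\leq\|u\|+1$ for each letter $a$, since $\sim$ is a right congruence. So a word of norm at least $n$ has a prefix of norm $n$.
\end{proof}

\begin{definition}
An \emph{oracle automaton} is a tuple $\A=(Q,X,\Gamma,\Delta,q_0,F)$, where $Q$ is a finite set of states, $q_0\in Q$, $F\subseteq Q$, and
\[
\Delta\subseteq Q\times X\times(\Gamma\cup\{\lambda,\mathsf{yes},\mathsf{no}\})\times Q .
\]
Given $K\subseteq\Gamma^\star$, a configuration is a pair $(p,u)\in Q\times\Gamma^\star$. A transition $(p,a,o,q)$ reads the input letter $a$. If $o\in\Gamma\cup\{\lambda\}$, it leads from $(p,u)$ to $(q,uo)$. Otherwise it is a \emph{query}, and it leads from $(p,u)$ to $(q,\lambda)$ provided that $o=\mathsf{yes}$ and $u\in K$, or $o=\mathsf{no}$ and $u\notin K$. We denote by $L^K(\A)$ the set of $\om$-words on which some run from $(q_0,\lambda)$ visits $F$ infinitely often.

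The automaton is a \emph{$k$-query automaton} if no path of transitions from $q_0$ contains more than $k$ queries. The class of all the sets $L^K(\A)$ is denoted by $\mathbf O(K)_\om$.
\end{definition}

These automata are non-deterministic and work in real time. The $0$-query automata are the usual B\"uchi automata.

A \emph{counter program} is a finite deterministic program with finitely many counters, initially zero, and a query tape, initially empty. Its instructions are:
\begin{itemize}
\item increment a counter;
\item branch on whether a counter is zero, and decrement it if it is not;
\item append a letter to the query tape;
\item branch on whether the content of the query tape is in $K$, and erase it;
\item read the next input letter and branch on it;
\item print an output letter.
\end{itemize}
The program \emph{computes} $f:X^\om\to Y^\om$ if on every input $x$ it reads all the letters of $x$ and prints $f(x)$. By Minsky's simulation of Turing machines \cite{Min67}, an oracle Turing machine computing a total map $f$ can be effectively converted into a counter program computing $f$. The conversion does not depend on the oracle.

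We consider formulas with free variables $x\in X^\om$ and $K$, and write $A^K$ for the set of words $x$ defined by such a formula. We use two standard normal forms. Both are obtained effectively from the formula and are uniform in $K$.
\begin{itemize}
\item[(N1)] For a $\Pi^0_2$ formula, there is a set $R\subseteq X^\star$, recursive in $K$, such that $x\in A^K$ iff $x[n]\in R$ for infinitely many $n$.
\item[(N2)] For a $\Sigma^1_1$ formula, there are linear orders $<_x$ on $\N$ with greatest element $0$, uniformly recursive in $x$ and $K$, such that $x\in A^K$ iff $<_x$ has an infinite descending sequence. (Use the Kleene-Brouwer order.)
\end{itemize}

\begin{theorem}[Martin \cite{Mar70}, Harrington \cite{Har78}]\label{MH}
There is a $\Sigma^1_1$ formula, defining sets $H^K\subseteq\{0,1\}^\om$, such that for every real $K$ the following are equivalent: (i) $K^\sharp$ exists; (ii) $\Det(\Sigma^1_1(K))$; (iii) $G(H^K)$ is determined.
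\end{theorem}

Harrington derives $0^\sharp$ from the determinacy of one explicit game, and we have stated the relativized form of his theorem. The passage from games on $\N$ to games on $\{0,1\}$ is detailed in \cite{Fin16}. Recall that the existence of $K^\sharp$ implies that of $0^\sharp$, which fails in the constructible universe $\LL$.

\section{Gale-Stewart games specified by oracle automata}

We can now state our main result.

\begin{theorem}\label{main}
Fix an alphabet $\Gamma$, and let $K$ range over the subsets of $\Gamma^\star$.
\begin{enumerate}
\item If $K$ is regular, then every set in $\mathbf O(K)_\om$ is a regular $\om$-language.
\item Every set $L^K(\A)$ is in $\Sigma^1_1(K)$. If $\A$ is a $k$-query automaton for some $k$, then $L^K(\A)$ is a Boolean combination of $\Pi^0_2(K)$ sets.
\item From a $\Sigma^1_1$ formula defining sets $A^K$, one can construct an oracle automaton $\A$ such that, for every non-regular $K$, the games $G(A^K)$ and $G(L^K(\A))$ are $K'$-equivalent. From a Boolean combination of $\Pi^0_2$ formulas, one can construct a $1$-query automaton with the same property.
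\end{enumerate}
\end{theorem}

\begin{proof}[Proof of items 1 and 2]
If $K$ is regular, the Myhill-Nerode class of the tape can be kept in the finite control. This gives item 1. The existence of an accepting run is clearly a $\Sigma^1_1(K)$ property.

For a state $q$, let $U_q$ be the set of finite words on which some run from $(q_0,\lambda)$ ends with a query leading to $q$. This set is recursive in $K$. Let $R_q$ be the regular $\om$-language accepted from $q$ without any query. The words accepted with finitely many queries form the set
\begin{equation}\label{finite}
R_{q_0}\cup\bigcup_{q\in Q}U_q\cdot R_q .
\end{equation}
This is the inverse image of a regular $\om$-language under the $K$-recursive map which adds to the $n$-th letter of $x$ the set $\{q\mid x[n]\in U_q\}$. By McNaughton's Theorem, a regular $\om$-language is a Boolean combination of $\Pi^0_2$ sets. This gives item 2.
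\end{proof}

We shall deduce item 3 from two propositions. The first says that, up to equivalence of games, we may take inverse images under $K$-recursive maps.

\begin{proposition}\label{closure}
From a counter program $M$ with output alphabet $Y$, and an oracle automaton $\B$ with input alphabet $Y$, one can construct an oracle automaton $\A$ with the following property. If $K$ is not regular and $M$ with oracle $K$ computes $f:X^\om\to Y^\om$, then the games
\[
G\bigl(f^{-1}(L^K(\B))\bigr)\quad\text{and}\quad G(L^K(\A))
\]
are $K'$-equivalent. If $\B$ has no queries, then $\A$ is a $1$-query automaton.
\end{proposition}

In order to prove it, we introduce games in which several tapes are written, but at most one is tested.

\begin{definition}
An \emph{arena} is a finite directed graph, with parallel edges allowed, together with a non-terminal initial vertex, a finite set of \emph{registers} and a set $S$ of vertices. A \emph{terminal} vertex is labelled by a pair $(r,b)$ of a register and a bit. Every other vertex belongs to one of the players and has an outgoing edge.

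Registers contain words over $\Gamma$ and are initially empty. We use the same name for a register and its content. An edge specifies, for each register, whether to leave it unchanged, to append a given letter to it, or to erase it. An edge may also print one letter of $Y$.

Given $K$ and $\B$, the game on the arena is played by letting the owner of the current vertex choose an outgoing edge. Player 1 wins a play ending at a terminal vertex labelled $(r,b)$ iff $K(r)=b$. She wins an infinite play iff the printed word is infinite and belongs to $L^K(\B)$, or the play eventually stays in $S$.
\end{definition}

\begin{lemma}\label{compile}
From an arena and $\B$, one can construct an oracle automaton $\A$ such that, for every $K$, the game on the arena is recursively equivalent to $G(L^K(\A))$. If $\B$ has no queries, then $\A$ is a $1$-query automaton.
\end{lemma}

\begin{proof}
The input letters of $\A$ are the edges of the arena, with a dummy letter added. Call a letter of Player 1 followed by a letter of Player 2 a \emph{round}. Each round codes one move in the arena, given by the letter of the owner of the current vertex. The other letter is ignored. A letter which is not an edge leaving the current vertex stands for a fixed such edge. After a terminal vertex has been reached, all letters are ignored.

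The automaton $\A$ keeps the current vertex in its finite control, and performs each move when it reads the second letter of the round. At the start it guesses one of three modes.
\begin{enumerate}
\item It simulates $\B$ on the printed letters, using its own tape. It is in an accepting state just after each simulated transition into an accepting state of $\B$. It blocks at terminal vertices.
\item It checks, without queries, that the play is infinite and eventually stays in $S$.
\item It guesses a register $r$, and a moment which is either the start of the play or just after an erasure of $r$. From then on it copies to its tape the letters appended to $r$, and blocks if $r$ is erased. If the play reaches a terminal vertex labelled $(r,b)$, the tape contains exactly $r$. The automaton then makes the query with answer $b$, and enters an accepting state which reads the rest of the input. No other state of this mode is accepting.
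\end{enumerate}
Thus $\A$ accepts exactly the codes of the plays won by Player 1. A strategy on the arena gives a strategy in $G(L^K(\A))$ by decoding. Conversely, a strategy in $G(L^K(\A))$ gives one on the arena, by supplying the dummy letter whenever the opponent's letter is ignored.
\end{proof}

We next show that statements about norms can be settled inside an arena. Consider a statement about the contents of the registers, and a player $P$. A \emph{test} of this statement for $P$ is an arena which prints nothing and has the following property, for every $K$ and all initial contents of the registers. If the statement is true, then $P$ has a w.s. If it is false, then the opponent $\bar P$ has a w.s. We require these strategies to be uniformly recursive in $K'$. A test may use auxiliary registers of its own, which are empty when it starts.

\begin{lemma}\label{tests}
Let $r,s$ be distinct registers and let $b,i,j\in\{0,1\}$. Each of the following statements has a test for each player $P$:
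\[
\text{(a) } K(r)=b,\qquad \text{(b) } r\sim s,\qquad \text{(c) } \|r\|+i\leq\|s\|+j .
\]
\end{lemma}

\begin{proof}
(a) Use a terminal vertex labelled $(r,b)$ if $P$ is Player 1, and $(r,1-b)$ if $P$ is Player 2.

(b) First $\bar P$ appends letters one at a time, each to both $r$ and $s$, until $\bar P$ decides to stop. The vertex at which this is done is put in $S$ iff $\bar P$ is Player 2. In either case $\bar P$ loses by never stopping. Then $P$ announces a bit $c$. Finally $\bar P$ chooses between the tests of $K(r)=c$ and $K(s)=c$ for $P$.

If initially $r\sim s$, then $K(r)=K(s)$ after the letters have been appended, and $P$ wins by announcing this value. Otherwise $\bar P$ appends a word which separates $r$ from $s$, and one of the two final statements is false.

(c) We use two auxiliary registers, $r'$ for $P$ and $s'$ for $\bar P$. The players take turns, starting with $P$. Player $P$ must pass at the first $i$ turns of $P$, and $\bar P$ must pass at the first $j$ turns of $\bar P$. At any other turn, a player either appends a letter to that player's auxiliary register or stops the race. If $P$ stops, we go to the test of $r'\sim r$ for $P$. If $\bar P$ stops, we go to the test of $s'\sim s$ for $\bar P$. Notice that if $P$ stops at the $k$-th turn of $P$, then $|r'|=k-1-i$. If $\bar P$ stops at the $k$-th turn of $\bar P$, then $|s'|=k-1-j$.

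Let $m=\|r\|$ and $n=\|s\|$. Assume first that $m+i\leq n+j$. Then $P$ writes a word of length $m$ equivalent to $r$, stops at turn $m+i+1$, and wins the ensuing test. If $\bar P$ stops earlier, it is at a turn $k\leq m+i$. Then $|s'|\leq m+i-1-j<n$, so $s'\not\sim s$, and again $P$ wins.

Assume now that $m+i>n+j$. Then $\bar P$ writes a word of length $n$ equivalent to $s$, stops at turn $n+j+1$, and wins the ensuing test. If $P$ stops earlier, it is at a turn $k\leq n+j+1$. Then $|r'|\leq n+j-i<m$, so $r'\not\sim r$, and again $\bar P$ wins.

Separating words and shortest equivalent words can be found recursively in $K'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{closure}]
We build an arena which simulates $M$. It has a register $t$ for the query tape, and a register $z$ which remains empty outside the tests. For each counter it has two registers, a \emph{current} one and a \emph{spare} one. The value of the counter will be the norm of its current register. The vertices record the instruction being simulated, which registers are current, and the parity of the number of input letters read so far.

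An instruction which appends or prints a letter is simulated by an edge which appends this letter to $t$ or prints it. At the $n$-th read instruction, a letter of $X$ is chosen by Player 1 if $n$ is odd, and by Player 2 if $n$ is even. For the other instructions Player 1 makes a \emph{claim}. Below, $r$ and $s$ are the current and the spare register of the counter concerned. To \emph{rewrite} $s$ means to erase it and then append letters to it, one at a time, until she decides to stop.
\begin{itemize}
\item For a query, she chooses a bit $b$ and claims that $K(t)=b$. The simulation continues with the answer $b$, after erasing $t$.
\item For an increment, she rewrites $s$ and claims that $\|s\|=\|r\|+1$. The simulation continues with $s$ as the current register.
\item For a conditional decrement, she has two options. She may claim that $\|r\|\leq\|z\|$, and the simulation continues in the zero branch. Or she may rewrite $s$ and claim that $\|s\|+1=\|r\|$, and the simulation continues in the other branch with $s$ as the current register.
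\end{itemize}
Every claim is a conjunction of at most two statements from Lemma \ref{tests}. Immediately after a claim, Player 2 either lets the simulation continue or \emph{challenges} the claim. In the second case he chooses one of its conjuncts, and the play enters the test of this conjunct for Player 1, never to return. The set $S$ contains only the vertices put in it by the tests. A play which enters a test prints a finite word, so its winner is decided by the test alone.

Let $K$ and $f$ be as in the statement, and put $A=f^{-1}(L^K(\B))$. We have the following facts.
\begin{enumerate}
\item[(F1)] If Player 2 challenges a true claim, Player 1 can win. If Player 1 makes a false claim, Player 2 can win by challenging it.
\item[(F2)] If Player 1 never finishes a rewriting, she loses, since the printed word is finite and the play avoids $S$.
\item[(F3)] At each of her claims, Player 1 can make a true claim after finitely many moves, recursively in $K'$. This follows from Lemma \ref{norm}.
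\item[(F4)] Call a play \emph{faithful} if all claims are true, all rewritings finish and there is no challenge. By induction on the number of instructions, a faithful play follows the computation of $M$, with the norms of the current registers equal to the counters. So the players choose in turn the letters of a word $x\in X^\om$, the printed word is $f(x)$, and Player 1 wins iff $x\in A$.
\end{enumerate}

Assume that Player 1 has a w.s.\ in $G(A)$. On the arena she follows it at the read instructions, and makes true claims by (F3). She wins by (F1) if she is challenged, and by (F4) otherwise.

Assume that Player 2 has a w.s.\ in $G(A)$. On the arena he follows it at the read instructions, and challenges the first false claim, if there is one. He wins by (F1), (F2) or (F4).

Conversely, let $\sigma$ be a w.s.\ for Player 1 on the arena. Let it play against an opponent who never challenges, and who chooses arbitrary letters at his read instructions. By (F1) and (F2), $\sigma$ makes no false claim and finishes all rewritings. So the play is faithful, and by (F4) the letters chosen by $\sigma$ define a w.s.\ in $G(A)$.

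Finally, let $\tau$ be a w.s.\ for Player 2 on the arena. Let it play against an opponent who makes true claims as in (F3), and who chooses arbitrary letters at her read instructions. By (F1), $\tau$ never challenges. So the play is faithful, and by (F4) we obtain a w.s.\ for Player 2 in $G(A)$.

These four translations are recursive in the given strategy and $K'$. The arena does not depend on $K$, and we conclude by Lemma \ref{compile}.
\end{proof}

The second proposition provides one automaton which is complete for every non-regular oracle. It rests on the following lemma.

\begin{lemma}\label{triangle}
If $K$ is not regular, then for every $n\geq 0$ there are words $u_0,\ldots,u_n$, $v_0,\ldots,v_n$ and bits $b_0,\ldots,b_n$ such that
\[
K(u_jv_j)=b_j\ \text{ for all } j,\qquad K(u_iv_j)\neq b_j\ \text{ for all } i<j .
\]
\end{lemma}

\begin{proof}
We show by induction on $n$ that the $u_i$ can be taken in any given infinite set $E$ of pairwise inequivalent words. The case $n=0$ is trivial. For $n>0$, let $v_n$ separate two words of $E$. The value of $K(uv_n)$ splits $E$ into two non-empty parts, and one of them, say $E'$, is infinite. Take $u_n$ in the other part, put $b_n=K(u_nv_n)$, and apply the induction hypothesis to $E'$.
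\end{proof}

\begin{proposition}\label{complete}
There is an oracle automaton $\B$ with five states which has the following property. From a $\Sigma^1_1$ formula defining sets $A^K$, one can construct a counter program which, for every non-regular $K$, computes a map $f$ such that $A^K=f^{-1}(L^K(\B))$.
\end{proposition}

\begin{proof}
Let $Y$ consist of $\Gamma$ and six new letters $\langle$, $\rangle$, $\downarrow$, $\top$, $\bot$, $\#$. The automaton $\B$ has initial state $q_w$, a single accepting state $q_f$, and the following transitions.
\begin{itemize}
\item In $q_w$ it copies letters of $\Gamma$ to its tape. It goes to $q_s$ on $\rangle$, and to $q_f$ on $\downarrow$.
\item From $q_s$ and $q_f$ it goes to $q_c$ on $\#$, and to $q_s$ on any other letter.
\item It may stay in $q_c$ on any letter other than $\#$. On $\langle$ it may also go to $q_t$.
\item In $q_t$ it copies letters of $\Gamma$ to its tape. It goes to $q_w$ by a $\mathsf{yes}$ query on $\top$, and by a $\mathsf{no}$ query on $\bot$.
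\end{itemize}

Let $<_x$ be given by (N2). For each $n$, take the first system $(u_i,v_i,b_i)_{i\leq n}$ satisfying Lemma \ref{triangle} in a fixed enumeration. It can be found recursively in $K$. For $e\in\{0,\ldots,n\}$, let $i$ be the number of elements of $\{0,\ldots,n\}$ which are $<_x$-smaller than $e$, and put
\[
u^n_e=u_i,\qquad v^n_e=v_i,\qquad b^n_e=b_i .
\]
Then for all $d,e\in\{0,\ldots,n\}$ we have
\begin{equation}\label{pass}
d=e\ \Longrightarrow\ K(u^n_d\,v^n_e)=b^n_e\ \Longrightarrow\ e\leq_x d .
\end{equation}
For $e\in\{0,\ldots,n\}$ and $e'\in\{0,\ldots,n+1\}$ with $e'\leq_x e$, define the word
\[
g_n(e,e')=\langle\;v^n_e\;\beta\;u^{n+1}_{e'}\;\gamma .
\]
Here $\beta$ is $\top$ if $b^n_e=1$ and $\bot$ otherwise, while $\gamma$ is $\downarrow$ if $e'<_x e$ and $\rangle$ if $e'=e$. Let $P_n$ be the concatenation of all the words $g_n(e,e')$ in a fixed order, and put
\[
f(x)=u^0_0\;\rangle\;\#\;P_0\;\#\;P_1\;\#\;P_2\cdots
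\]
The map $f$ is computed by a program which does not depend on $K$.

Consider an infinite run of $\B$ on $f(x)$. Since $\#$ cannot be read in the state $q_c$, the run processes exactly one word $g_n(e,e')$ in each $P_n$ and skips the others. By induction, its tape contains a word $u^n_{d_n}$ at the beginning of $P_n$, where $d_0=0$ and $d_{n+1}$ is the second index $e'$ chosen in $P_n$. The query in $g_n(e,e')$ succeeds, so (\ref{pass}) gives
\[
d_{n+1}=e'\leq_x e\leq_x d_n .
\]
If the run visits $q_f$ at the end of $g_n(e,e')$, then the first inequality is strict. Thus an accepting run yields an infinite descending sequence for $<_x$.

Conversely, suppose that $<_x$ has an infinite descending sequence. We may assume that it starts with the greatest element $0$. We build a run in which each $d_n$ is a term of this sequence. In $P_n$ the run chooses $g_n(d_n,e')$, where $e'$ is the term following $d_n$ if this term is at most $n+1$ as an integer, and $e'=d_n$ otherwise. All the queries succeed by (\ref{pass}). The run reaches every term of the sequence, so it is accepting.
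\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
For a $\Sigma^1_1$ formula, apply Proposition \ref{closure} to the program and the automaton given by Proposition \ref{complete}.

Suppose now that $A^K$ is a Boolean combination of $\Pi^0_2(K)$ sets, and let $R_1,\ldots,R_m$ be given for these sets by (N1). Define $f(x)(n)=\{i\mid x[n]\in R_i\}$. Whether $x\in A^K$ depends only on which letters occur infinitely often in $f(x)$. So $A^K=f^{-1}(L^K(\B))$ for a B\"uchi automaton $\B$ without queries, and Proposition \ref{closure} gives a $1$-query automaton.
\end{proof}

We can now determine the strength of the determinacy of these games.

\begin{corollary}\label{sharp}
For every non-regular language $K$,
\[
\Det(\mathbf O(K)_\om)\iff\Det(\Sigma^1_1(K))\iff K^\sharp\text{ exists}.
\]
Moreover there is an oracle automaton $\A_\sharp$ such that, for every $K\subseteq\{0,1\}^\star$, the game $G(L^K(\A_\sharp))$ is determined iff $K$ is regular or $K^\sharp$ exists.
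\end{corollary}

\begin{proof}
Combine Theorems \ref{main} and \ref{MH}. For $\A_\sharp$, apply Theorem \ref{main} to the formula defining $H^K$. When $K$ is regular, the game is determined by the B\"uchi-Landweber Theorem.
\end{proof}

In particular, if $0^\sharp$ does not exist, then the determinacy of this one game characterizes the regular languages.

The result can also be stated without reference to machines. An \emph{abstract family of languages} (AFL) is a family closed under union, product, Kleene plus, non-erasing morphisms, inverse morphisms and intersection with regular languages \cite{Gin75}. The \emph{$\om$-Kleene closure} $\om\text{-}KC(\F)$ of a family $\F$ consists of the finite unions of sets $U\cdot V^\om$ with $U,V\in\F$. The regular and the context-free $\om$-languages are the $\om$-Kleene closures of the corresponding families of finitary languages \cite{PP04,CG77}.

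\begin{corollary}\label{afl}
Let $\F$ be an AFL which contains a non-regular language together with its complement. Then $\Det(\om\text{-}KC(\F))$ implies that $0^\sharp$ exists. The converse holds if the languages of $\F$ are recursively enumerable.
\end{corollary}

\begin{proof}
Let $K$ and $\Gamma^\star\setminus K$ be the two languages. One of them contains $\lambda$, so $\F$ contains $\{\lambda\}$. Hence $\F$ contains all regular languages and is closed under star. By Corollary \ref{sharp}, it suffices for the first assertion to show that $L^K(\A)\in\om\text{-}KC(\F)$ for every $\A$.

Call \emph{segment} from $p$ to $q$ a finite run from $(p,\lambda)$ to $(q,\lambda)$ whose last transition is its only query. Let the morphism $h$ send a transition to its input letter. Let $g$ send it to the letter it appends to the tape, or to $\lambda$ if there is none. The input words of the segments from $p$ to $q$ form the language
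\[
h\bigl(R\cap g^{-1}(K)\bigr)\ \cup\ h\bigl(R'\cap g^{-1}(\Gamma^\star\setminus K)\bigr),
\]
where $R$ and $R'$ are regular sets of sequences of transitions. This language is in $\F$. The same holds for the segments which visit $F$.

Let $V_q$ be the set of input words of the non-empty sequences of consecutive segments from $q$ to $q$ which visit $F$. By Kleene's Theorem, $V_q$ and the set $U_q$ of (\ref{finite}) are obtained from the above languages by union, product and star. So they are in $\F$. An accepting run with infinitely many queries has infinitely many queries leading to the same state. Hence $L^K(\A)$ is the union of the set (\ref{finite}) and of the sets $U_q\cdot V_q^\om$, and it belongs to $\om\text{-}KC(\F)$.

If the languages of $\F$ are recursively enumerable, then $\om\text{-}KC(\F)\subseteq\Sigma^1_1$. This gives the converse.
\end{proof}

Games specified by $1$-query automata are Borel, so they are determined. This leads to two further questions.

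\medskip\noindent{\bf Question 1.} Is there a non-regular oracle for which the games specified by $1$-query automata can be solved effectively?

\medskip\noindent{\bf Question 2.} How hard is it exactly to find the winner when the number of queries is not restricted?

\medskip
For a tree $T$ of finite sequences of integers, let $A_T$ be the set of words $x\in\{0,1\}^\om$ whose letters at odd positions form a word $0^{n_0}10^{n_1}1\cdots$ such that $(n_i)_{i\geq0}$ is a branch of $T$. This set is $\Pi^0_2$ in $T$, uniformly. Player 1 has a w.s.\ in $G(A_T)$ iff $T$ has an infinite branch, and every such strategy computes a branch. We recall two theorems of Kleene, which relativize to any oracle \cite{Rog67}. The existence of an infinite branch in a recursive tree is $\Sigma^1_1$-complete. Some recursive tree has an infinite branch but no hyperarithmetical one.

\begin{theorem}\label{onequery}
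Let $K$ be a non-regular language. It is $\Sigma^1_1(K)$-hard to determine, given a $1$-query automaton $\A$, whether Player 1 has a w.s.\ in $G(L^K(\A))$. For some $1$-query automaton, she has a w.s.\ but none which is hyperarithmetical in $K$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} to the sets $A_T$, for trees $T$ recursive in $K$. A w.s.\ for Player 1 which is hyperarithmetical in $K$ computes, together with $K'$, a branch of $T$. This branch is again hyperarithmetical in $K$.
\end{proof}

\begin{remark}
Take $K=\{a^{n!}\mid n\geq1\}$. Church's synthesis problem remains computable when the set of factorials is added as a predicate on the positions of the play \cite{ER66,Rab07}. By Theorem \ref{onequery}, it becomes highly undecidable if the automaton may instead count the positions in a finite set of its choice, and ask once whether their number is a factorial. The results of this section also apply to the word problem of every infinite finitely generated group, whose Myhill-Nerode classes are the elements of the group.
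\end{remark}

Concerning Question 2, it was shown in \cite{Fin16} that finding the winner is $\Pi^1_2$-complete on a certain sequence of determined games. For arbitrary games we obtain the following answer.

\begin{theorem}\label{degree}
Let $K$ be a recursive non-regular language, and let $W_i$ be the set of oracle automata $\A$ such that Player $i$ has a w.s.\ in $G(L^K(\A))$.
\begin{enumerate}
\item $W_2$ is $\Sigma^1_2$-complete.
\item If $0^\sharp$ exists, then $W_1$ is $\Pi^1_2$-complete.
\item If $\mathbf V=\LL$, then $W_1$ is $\Sigma^1_3$-complete.
\end{enumerate}
\end{theorem}

We need a variant of a theorem of Richter \cite{Ric81} on the degrees of linear orders. We include her argument for completeness.

\begin{lemma}\label{richter}
Let $\sigma$ be a real, let $\beta$ be a countably infinite ordinal, and let $C$ be a countable set of reals, none of which is recursive in $\sigma$. There is a well-order $y$ of $\N$ of type $\beta$ such that no element of $C$ is recursive in $\sigma\oplus y$.
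\end{lemma}

\begin{proof}
We build a bijection from $\N$ onto $\beta$ as an increasing union of finite injections $p:\{0,\ldots,m\}\to\beta$, and let $y$ be the order it induces on $\N$. Let $y_p$ be the finite order induced by $p$. For fixed $p$, the set $\{y_q\mid q\supseteq p\}$ is recursive. Indeed the range of $p$ cuts $\beta$ into finitely many intervals, and an extension of $y_p$ has the form $y_q$ iff it puts in each interval no more points than this interval contains.

Given $p$, consider a Turing functional $\Phi$ and a real $w\in C$. Suppose that, for some $q\supseteq p$ and some $k$, the computation $\Phi^{\sigma\oplus y_q}(k)$ halts with a value different from $w(k)$, asking the order only about the domain of $q$. Then we replace $p$ by $q$. If there is no such $q$, no bijection extending $p$ can satisfy $\Phi^{\sigma\oplus y}=w$. Otherwise we could compute $w(k)$ from $\sigma$, by searching for any $y_q$ with $q\supseteq p$ on which the computation halts.

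We treat all the pairs $(\Phi,w)$ in this way. Between these steps, we put the elements of $\beta$ into the range one by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Counting quantifiers shows that $W_2$ is $\Sigma^1_2$ and that $W_1$ is $\Sigma^1_3$. By Theorem \ref{main}, it suffices to prove the lower bounds for games given by $\Sigma^1_1$ formulas.

Let $\psi(n,y)$ be a $\Sigma^1_1$ formula. As in \cite{Fin16}, let Player 1 win iff the word $y$ formed by the letters of Player 2 satisfies $\psi(n,y)$. Then Player 2 has a w.s.\ iff $\exists y\,\neg\psi(n,y)$. This proves item 1. If $0^\sharp$ exists, then $W_1$ is the complement of $W_2$, which proves item 2.

Assume now that $\mathbf V=\LL$. Consider a $\Sigma^1_3$ set $\{n\mid\exists u\,\forall v\ \psi(n,u,v)\}$, where $\psi$ is $\Sigma^1_1$ and $u,v$ range over the reals. We adapt the familiar game in which one player codes an ordinal and the other must list the reals constructed below it (compare \cite{Ste82}). The letters of Player 1 code a real $u$ and a sequence of reals $(z_k)_{k\geq0}$. The letters of Player 2 code a binary relation $y$ on $\N$. Player 2 wins iff $y$ is a well-order of $\N$, of type $\beta$ say, and both of the following hold:
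\begin{itemize}
\item[(i)] some real of $\LL_\beta$ does not occur among the $z_k$;
\item[(ii)] $u\notin\LL_\beta$, or $\neg\psi(n,u,v)$ holds for some real $v\in\LL_\beta$.
\end{itemize}
When $y$ is a well-order, an enumeration of the reals of $\LL_\beta$ is uniformly $\Delta^1_1$ in $y$. So the winning set of Player 2 is $\Pi^1_1$ and that of Player 1 is $\Sigma^1_1$, uniformly in $n$.

Suppose that $\forall v\ \psi(n,u,v)$ holds for some $u$, and choose a countable $\gamma$ with $u\in\LL_\gamma$. Player 1 plays $u$ and a list of all the reals of $\LL_\gamma$. If $\beta\leq\gamma$ then (i) fails, and if $\beta>\gamma$ then (ii) fails. So she wins.

Conversely, let $\sigma$ be a w.s.\ for Player 1, and let $w$ be a real which is not recursive in $\sigma$. Take any countable ordinal $\beta$ with $w\in\LL_\beta$ and $\beta\geq\om$. Let $C$ be the set of reals of $\LL_\beta$ which are not recursive in $\sigma$, and let Player 2 play the order $y$ given by Lemma \ref{richter}. The reals $u$ and $z_k$ played by $\sigma$ are recursive in $\sigma\oplus y$, so they are not in $C$. As $w\in C$, condition (i) holds, and therefore (ii) fails. Thus $u\in\LL_\beta$, and $\psi(n,u,v)$ holds for all $v\in\LL_\beta$. Since $u\notin C$, the real $u$ is recursive in $\sigma$.

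Only countably many reals are recursive in $\sigma$, so one real $u$ occurs for unboundedly many $\beta<\om_1$. Every real belongs to some $\LL_\beta$ with $\beta<\om_1$. Hence this $u$ satisfies $\forall v\ \psi(n,u,v)$.
\end{proof}

\section{Gale-Stewart games specified by deterministic 2-tape automata}

We first fix the model, which is the one considered in \cite{LS19}.

\begin{definition}
A \emph{deterministic $2$-tape B\"uchi automaton} $\D$ over an alphabet $Z$ has a finite set of states $Q$, partitioned into $Q_1$ and $Q_2$, an initial state, a set $F$ of accepting states, and a transition function $Q\times Z\to Q$. In a state of $Q_i$ it reads the next letter of tape $i$. The set $L(\D)\subseteq Z^\om\times Z^\om$ consists of the pairs on which the unique run reads both tapes entirely and visits $F$ infinitely often.
\end{definition}

As in \cite{Fin16}, we identify $Z^\om\times Z^\om$ with $(Z\times Z)^\om$. So each move of $G(L(\D))$ writes one letter on each tape. The set $L(\D)$ is $\Pi^0_2$, and we shall see that this is the only restriction on these games.

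\begin{theorem}\label{det}
From a $\Pi^0_2$ formula defining a set $A\subseteq X^\om$, one can construct a deterministic $2$-tape B\"uchi automaton $\D$ such that $G(A)$ and $G(L(\D))$ are recursively equivalent.
\end{theorem}

A deterministic automaton cannot compare distant parts of its two tapes and check at the same time that the tapes are equal. The next lemma lets the players enforce this equality. As in \cite{Fin13,Fin16}, the first player to leave a certain closed set will lose, but here the opponent has to signal the fault.

\begin{lemma}\label{diag}
From a deterministic $2$-tape B\"uchi automaton $\E$ over $Z$, one can construct another one, $\D$, such that $G(L(\D))$ is recursively equivalent to $G(\{z\in Z^\om\mid(z,z)\in L(\E)\})$.
\end{lemma}

\begin{proof}
Add a new letter $\$$ to $Z$, and let $I=\{(a,a)\mid a\in Z\}$. The automaton $\D$ simulates $\E$ as long as it reads no $\$$. For each head it remembers the position modulo $4$ and the last letter read, which is initially a common dummy value. When one head reads a $\$$, the automaton moves the other head forward until it too reads a $\$$.

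Let $p_i$ be the position of the first $\$$ on tape $i$, and let $c_i$ be the letter preceding it. The automaton now knows $c_1$, $c_2$ and the residues of $p_1,p_2$ modulo $4$. It computes the parity of a number $p$ defined as follows:
\begin{itemize}
\item if $p_2\equiv p_1+1$, then $p=p_1$;
\item if $p_1\equiv p_2+1$, then $p=p_2$;
\item if $p_1\equiv p_2$, then $p=p_1$ when $c_1=c_2$, and $p=p_1-1$ when $c_1\neq c_2$.
\end{itemize}
If $p$ is defined and even, $\D$ enters an accepting loop which reads both tapes. Otherwise it enters a rejecting sink.

Suppose that the first letter of a play outside $I$ is at position $t$, and that the letter at position $t+1$ is $(\$,\$)$. Every transition reads a letter, so some head reaches a $\$$, and then so does the other. Moreover $p_1,p_2\in\{t,t+1\}$. If $p_1\neq p_2$, then $p$ is the smaller of the two, which is $t$. If $p_1=p_2=t$, then $c_1=c_2$. If $p_1=p_2=t+1$, then $c_1\neq c_2$. In all cases $p=t$. So the play is accepted iff $t$ is even, that is, iff Player 2 was the first to leave $I$.

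Hence a player who is the first to leave $I$ loses, provided that the opponent answers with $(\$,\$)$. On $I^\om$ the automata $\D$ and $\E$ agree. A w.s.\ in the game on $Z^\om$, completed by this answer, is therefore winning in $G(L(\D))$. Conversely, a w.s.\ in $G(L(\D))$ is never the first to leave $I$, so it restricts to a w.s.\ in the game on $Z^\om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
By (N1) there is a counter program $M$ without queries which reads all of its input $x$, and prints the letter $1$ infinitely often iff $x\in A$. Let $\pi_1,\ldots,\pi_k$ be distinct primes, one for each counter.

Let $Z=X\cup\{\circ\}$, and cut a word $z\in Z^\om$ into rounds of two letters. A round is a \emph{tally} if its first letter is $\circ$. Otherwise it is a \emph{separator} and carries a pair $(a,b)\in X^2$, where a second letter $\circ$ stands for a fixed letter of $X$. Block number $t\geq0$ of $z$ consists of $N_t$ tallies followed by a separator $(a_t,b_t)$. We run $M$ along the blocks, one instruction per block. If step $t$ is the $n$-th read instruction, then the letter read is $a_t$ when $n$ is odd, and $b_t$ when $n$ is even.

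Call $z$ \emph{correct} if it has infinitely many blocks and, for all $t$, we have $N_t=\pi_1^{c_1}\cdots\pi_k^{c_k}$, where $c_1,\ldots,c_k$ are the counter values before step $t$. Let $B$ be the set of correct words along which $M$ prints $1$ infinitely often. Correctness depends only on where Player 1 puts the separators, and she can compute the required value of $N_t$ from the earlier blocks. She loses in $G(B)$ if she departs from it. Otherwise the only letters which matter are those read by $M$, and these are chosen by the two players in turn. So $G(B)$ is recursively equivalent to $G(A)$.

By Lemma \ref{diag}, it remains to construct $\E$ such that $(z,z)\in L(\E)$ iff $z\in B$. First, head 2 reads block $0$ and checks that $N_0=1$. At stage $t$, head 1 is at the start of block $t$ and head 2 is at the start of block $t+1$. The finite control holds the instruction of step $t$, the parity of the number of letters read by $M$, the pair $(a_t,b_t)$, and the residue of $N_t$ modulo $\pi_1\cdots\pi_k$.

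These data determine the next instruction. They also determine the required ratio $N_{t+1}/N_t=\mu/\nu$, where $\mu,\nu\in\{1,\pi_1,\ldots,\pi_k\}$ and $\nu$ divides $N_t$. The automaton repeatedly reads $\nu$ tallies with head 1 and $\mu$ tallies with head 2, and checks that the two blocks end together. Meanwhile head 2 collects the residue of $N_{t+1}$ and the next separator. If the check fails, $\E$ enters a rejecting sink. If it succeeds and step $t$ prints $1$, then $\E$ passes through an accepting state. This automaton is as required.
\end{proof}

We can now answer the two questions of \cite{Fin16}.

\begin{corollary}\label{detcor}
It is $\Sigma^1_1$-complete to determine, given a deterministic $2$-tape B\"uchi automaton $\D$, whether Player 1 has a w.s.\ in $G(L(\D))$. For some such automaton, she has a w.s.\ but no hyperarithmetical one, and in particular none computed by a transducer.
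\end{corollary}

\begin{proof}
The set $L(\D)$ is $\Pi^0_2$ and the alphabet is finite. By K\"onig's Lemma, the statement that a given strategy of Player 1 is winning is $\Pi^0_2$ in this strategy. So the problem is in $\Sigma^1_1$. The other assertions follow by applying Theorem \ref{det} to the sets $A_T$, for recursive trees $T$.
\end{proof}

\section{Concluding remarks}

Games specified by non-deterministic B\"uchi automata with an oracle $K$ fall into three classes. Without queries, or with a regular oracle, they are the games of B\"uchi and Landweber. With a non-regular oracle and a bounded positive number of queries, they are, up to equivalence, the games on Boolean combinations of $\Pi^0_2(K)$ sets. With a non-regular oracle and no such bound, they are, up to equivalence, all the $\Sigma^1_1(K)$ games. The large cardinal strength found in \cite{Fin13,Fin16} is therefore a consequence of non-determinism and non-regularity, and does not depend on the arithmetic of counters or tapes.

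Our proofs use both answers of the oracle, and we make no claim about automata which can only verify that a word belongs to $K$. It would be interesting to characterize the languages for which positive answers suffice. Our method also relies on the challenges of an opponent, which are not available in a Wadge game. We do not know whether the determinacy of Wadge games between sets of $\mathbf O(K)_\om$ implies the existence of $0^\sharp$ for every non-regular $K$.

\begin{thebibliography}{BKSZ20}

\bibitem[BKSZ20]{BKSZ20} M.~Boja\'nczyk, E.~Kelmendi, R.~Stefa\'nski and G.~Zetzsche. Extensions of $\om$-regular languages. In \emph{Proc.\ LICS 2020}. arXiv:2002.09393.

\bibitem[BL69]{BL69} J.~R. B\"uchi and L.~H. Landweber. Solving sequential conditions by finite-state strategies. \emph{Trans.\ Amer.\ Math.\ Soc.}, 138:295--311, 1969.

\bibitem[Cac03]{Cac03} T.~Cachat. Higher order pushdown automata, the Caucal hierarchy of graphs and parity games. In \emph{Proc.\ ICALP 2003}, LNCS 2719, 556--569.

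\bibitem[CG77]{CG77} R.~S. Cohen and A.~Y. Gold. Theory of $\om$-languages, I and II. \emph{J.\ Comput.\ System Sci.}, 15:169--208, 1977.

\bibitem[ER66]{ER66} C.~C. Elgot and M.~O. Rabin. Decidability and undecidability of extensions of second (first) order theory of (generalized) successor. \emph{J.\ Symbolic Logic}, 31:169--181, 1966.

\bibitem[FW21]{FW21} E.~Filiot and S.~Winter. Synthesizing computable functions from rational specifications over infinite words. In \emph{Proc.\ FSTTCS 2021}. arXiv:2103.05674.

\bibitem[Fin13]{Fin13} O.~Finkel. The determinacy of context-free games. \emph{J.\ Symbolic Logic}, 78:1115--1134, 2013.

\bibitem[Fin16]{Fin16} O.~Finkel. Infinite games specified by 2-tape automata. \emph{Ann.\ Pure Appl.\ Logic}, 167:1184--1212, 2016. arXiv:1312.3797.

\bibitem[FS21]{FS21} O.~Finkel and M.~Skrzypczak. On the expressive power of non-deterministic and unambiguous Petri nets over infinite words. \emph{Fund.\ Inform.}, 183(3--4), 2021. arXiv:2107.04025.

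\bibitem[Gin75]{Gin75} S.~Ginsburg. \emph{Algebraic and Automata-Theoretic Properties of Formal Languages}. North-Holland, 1975.

\bibitem[Har78]{Har78} L.~Harrington. Analytic determinacy and $0^\sharp$. \emph{J.\ Symbolic Logic}, 43:685--693, 1978.

\bibitem[Jec02]{Jec02} T.~Jech. \emph{Set Theory}, third edition. Springer, 2002.

\bibitem[LS19]{LS19} C.~L\"oding and C.~Spinrath. Decision problems for subclasses of rational relations over finite and infinite words. \emph{Discrete Math.\ Theor.\ Comput.\ Sci.}, 21(3), 2019.

\bibitem[Mar70]{Mar70} D.~A. Martin. Measurable cardinals and analytic games. \emph{Fund.\ Math.}, 66:287--291, 1970.

\bibitem[Min67]{Min67} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem[Mos09]{Mos09} Y.~N. Moschovakis. \emph{Descriptive Set Theory}, second edition. Amer.\ Math.\ Soc., 2009.

\bibitem[PP04]{PP04} D.~Perrin and J.-\'E. Pin. \emph{Infinite Words}. Elsevier, 2004.

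\bibitem[Rab07]{Rab07} A.~Rabinovich. The Church synthesis problem with parameters. \emph{Log.\ Methods Comput.\ Sci.}, 3(4), 2007.

\bibitem[Ric81]{Ric81} L.~J. Richter. Degrees of structures. \emph{J.\ Symbolic Logic}, 46:723--731, 1981.

\bibitem[Rog67]{Rog67} H.~Rogers. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

\bibitem[SZ26]{SZ26} I.~Sa\u{g}lam and G.~Zetzsche. Infinite-state games with energy objectives beyond counters. In \emph{Proc.\ ICALP 2026}. arXiv:2605.05935.

\bibitem[Skr18]{Skr18} M.~Skrzypczak. B\"uchi VASS recognise $\Sigma^1_1$-complete $\om$-languages. In \emph{Proc.\ Reachability Problems 2018}, LNCS 11123.

\bibitem[Ste82]{Ste82} J.~Stern. Analytic equivalence relations and coanalytic games. In \emph{Patras Logic Symposion}, 239--260. North-Holland, 1982.

\bibitem[Tho95]{Tho95} W.~Thomas. On the synthesis of strategies in infinite games. In \emph{Proc.\ STACS 1995}, LNCS 900, 1--13.

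\bibitem[Wal01]{Wal01} I.~Walukiewicz. Pushdown processes: games and model-checking. \emph{Inform.\ and Comput.}, 164:234--263, 2001.

\bibitem[ZKL17]{ZKL17} G.~Zetzsche, D.~Kuske and M.~Lohrey. On Boolean closed full trios and rational Kripke frames. \emph{Theory Comput.\ Syst.}, 60:438--472, 2017.

\end{thebibliography}

\end{document}
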